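\documentclass[a4paper,11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lpk}{lpk}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\ipk}{ipk}
\DeclareMathOperator{\ilpk}{ilpk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Alt}{\mathrm{Alt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Alternating permutations and real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gessel and Zhuang conjectured that the distributions of inverse descents,
inverse peaks and inverse left peaks over alternating, and over reverse
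alternating, permutations of length $n$ are given by real-rooted polynomials.
We prove this for every odd $n$ and every even $n\ge34$, and for inverse peaks
without restriction. The finitely many other cases lie within their computer
verification, so the conjecture follows. The polynomials are built by
successive insertions in which the number of active sites is shifted by a
complex number.
\end{abstract}

\section{Introduction}

The Eulerian polynomials have only real zeros. The usual proof inserts a new
maximum into a permutation, reads off a recurrence, and applies Rolle's theorem.
For restricted sets of permutations no such recurrence need exist, and the
conclusion can fail. For instance, the Neggers--Stanley conjecture on the descent
polynomials of labelled posets is false~\cite{Bra,St2}.

Let $\Alt_n^{+}$ be the set of permutations of length $n$ with
$\pi_1>\pi_2<\pi_3>\cdots$, and let $\Alt_n^{-}$ be the set of those with
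$\pi_1<\pi_2>\pi_3<\cdots$. Write $\des(\pi)$ for the number of descents,
$\pk(\pi)$ for the number of indices with $\pi_{i-1}<\pi_i>\pi_{i+1}$, and
$\lpk(\pi)$ for the number of peaks of the word $0\pi$. The statistics $\ides$,
$\ipk$ and $\ilpk$ are the same three statistics evaluated at $\pi^{-1}$.
In their 2023 study of two-sided statistics, Gessel and Zhuang~\cite{GZ}
proposed the following.

\begin{conjecture}\label{conj}
For every $n\ge1$, both signs, and $\mathrm{st}\in\{\ides,\ipk,\ilpk\}$, the
polynomial
$$
\sum_{\pi\in\Alt_n^{\pm}}t^{\mathrm{st}(\pi)}
$$
has only real zeros.
\end{conjecture}

We prove Conjecture~\ref{conj} in all cases except $\ides$ with even $n\le32$
and $\ilpk$ with even $n\le10$. Gessel and Zhuang report a computer verification
of the conjecture that goes well past $n=32$. For these finitely many
polynomials we rely on their computation, which we have not repeated. Our proofs
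do not use it.

We know of no earlier proof for any of the infinite families in the conjecture.
A $\gamma$-positivity conjecture from the same paper is treated in~\cite{Pin}.
Brenti~\cite{Bre} and Wagner~\cite{Wa} gave criteria for real-rootedness in terms
of the zeros of an order polynomial or of its factorization. The order
polynomials met here have nonreal zeros, and these are the main difficulty. The
closest recent work is that of Torres~\cite{To} on the zig-zag Eulerian
polynomials of Petersen and Zhuang~\cite{PZ}, which we know only by its title and
from its citation in~\cite{SW}. Those polynomials come from a natural labelling
of the zig-zag poset, whereas $\ides$ comes from the labelling from left to right.

One preliminary step parallels Cerbai's enumeration of pattern-avoiding modified ascent
sequences~\cite{Ce}. There, words are built by inserting copies of a new maximum
at active sites, and transposition of biwords carries the results over to
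permutations.

In Section~\ref{sec:prel} we apply these two operations to alternating words.
This expresses each distribution through one polynomial $\omega$ in the size of
the alphabet.

In Section~\ref{sec:ins} we regard each zero $\beta$ of $\omega$ as one insertion
step, with the number of active sites shifted by $\beta$. We show that the step
preserves real-rootedness when $\beta$ lies in a certain ellipse.

In Section~\ref{sec:zeros} we confine the zeros of $\omega$ to a union of three
discs. In Section~\ref{sec:peaks} we deduce the conjecture for $\ipk$ and $\ilpk$.

For $\ides$ the discs do not fit inside the ellipse, and the order of the
insertions matters. We find a suitable order in Section~\ref{sec:des}.
Section~\ref{sec:final} contains some open questions.

\section{Preliminaries}\label{sec:prel}

\subsection{Words and transposition}

A \emph{signed alphabet} is a finite chain in which each letter is declared
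positive or negative. Given a word $w=w_1\cdots w_n$, sort the pairs $(w_i,i)$ by
their first entry. Break ties by increasing $i$ at a positive letter and by
decreasing $i$ at a negative letter. These are the transpositions $T'$ and $T$
of~\cite{Ce}. The second entries now form a permutation $\sigma$, and
$\pi=\sigma^{-1}$ is the \emph{standardization} of $w$. We have $\pi_i<\pi_{i+1}$
exactly when $w_i<w_{i+1}$, or $w_i=w_{i+1}$ is positive.

Words with standardization $\pi$ correspond to weakly increasing sequences in
which a positive letter may repeat only at an ascent of $\sigma$, and a negative
letter only at a descent. Consider the alphabets
$$
1<\dots<b,\qquad -1<1<\dots<-b<b,\qquad 0<-1<1<\dots<-b<b,
$$
where $0$ is positive. Let $N_1(b)$, $N_2(b)$, $N_3(b)$ count the words with
standardization $\pi$ over these alphabets. Put $y=4t/(1+t)^2$. The following
formulas are due to Stanley~\cite{EC}, Stembridge~\cite{St1} and
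Petersen~\cite{Pe}, respectively:
\begin{equation}\label{eq:order}
(1-t)^{n+1}\sum_{b\ge0}N_i(b)t^b=
\begin{cases}
t^{\ides(\pi)+1} & (i=1),\\
\frac12(1+t)^{n+1}y^{\ipk(\pi)+1} & (i=2),\\
(1+t)^{n}y^{\ilpk(\pi)} & (i=3).
\end{cases}
\end{equation}

\subsection{Alternating words}

Throughout, $\theta=\arctan z$ and $\cos^\kappa\theta=(1+z^2)^{-\kappa/2}$, with
principal branches. The next lemma is known in substance~\cite{Ca,St3,GZ}. We
derive it by insertion.

\begin{lemma}\label{lem:words}
Suppose that an alphabet has $\mu$ positive and $\nu$ negative letters, and put
$x=\mu+\nu$. The words whose standardization lies in $\Alt_n^{\pm}$ are counted
by the coefficient of $z^n$ in
$$
\tan x\theta+\cos^{\pm(\mu-\nu)}\theta\,\sec x\theta .
$$
\end{lemma}
\begin{proof}
Reversing the alphabet and changing all signs exchanges the two cases, so
consider $\Alt^-$. Let $U$ and $V$ count the words of odd and of even length.
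For the empty alphabet, $U=0$ and $V=1$.

Add a new maximum $M$. It may occupy any even position. It can occupy an odd
position only if this is the first position and $M$ is positive, or the last
position and $M$ is negative. Cut a word at the copies of $M$ in even positions.
The pieces are old words of odd length, apart from a final piece of even length
when the word has even length, and apart from one possible piece equal to $M$ in
the two cases just named. Hence $U$ becomes $(U+z)/(1-zU)$, while $V$ becomes
$$
\frac{V}{1-zU}\quad(M\text{ negative}),\qquad
V\Bigl(1+\frac{z(U+z)}{1-zU}\Bigr)=\frac{(1+z^2)V}{1-zU}\quad(M\text{ positive}).
$$
The lemma follows by induction, since
$1-\tan\theta\tan x\theta=\cos((x+1)\theta)/(\cos\theta\cos x\theta)$.
\end{proof}

For $\kappa\in\{0,1,-1,x\}$ define the polynomial
$$
\omega_{n,\kappa}(x)=[z^n]\bigl(\tan x\theta+\cos^\kappa\theta\,\sec x\theta\bigr).
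$$
For odd $n$ it does not depend on $\kappa$. By Lemma~\ref{lem:words}, the sums of
$N_1(b)$, $N_2(b)$, $N_3(b)$ over $\Alt_n^\pm$ are, in this order,
\begin{equation}\label{eq:three}
(\pm1)^n\omega_{n,x}(\pm b),\qquad \omega_{n,0}(2b),\qquad \omega_{n,\pm1}(2b+1).
\end{equation}
The degree of $\omega_{n,\kappa}$ is $n$. Its leading coefficient is given by
Euler's formula
\begin{equation}\label{eq:lead}
\ell_n=[u^n](\tan u+\sec u)
=2\Bigl(\frac2\pi\Bigr)^{n+1}\sum_{j\ge0}\frac{(-1)^{j(n+1)}}{(2j+1)^{n+1}}.
\end{equation}
Conjecture~\ref{conj} is trivial for $n\le2$, so let $n\ge3$. Direct substitution
shows that $\omega_{n,\kappa}(0)=0$ for $\kappa\in\{0,x\}$, and
$\omega_{n,\kappa}(\pm1)=0$ for $\kappa\in\{1,-1,x\}$.

\section{Insertion with a complex parameter}\label{sec:ins}

Fix $a\in\{1,\frac32,2\}$ and put $f_0(b)=\prod_{i=1}^{2a-1}(b-a+i)$. Let $f$ be
a nonzero real multiple of $f_0$, and put $N=\deg f+1$ and $d=N-2a$. Then
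$$
\sum_{j\ge0}f(a+j)t^j=\frac{h_f(t)}{(1-t)^N}
$$
for a polynomial $h_f$. At infinity this rational function has the expansion
$-\sum_{j\ge2a}f(a-j)t^{-j}$. So $\deg h_f\le d$, and replacing $f(b)$ by $f(-b)$
reverses the coefficients of $h_f$, up to sign. We call $f$ \emph{split} if $h_f$
has $d$ distinct negative zeros. The polynomial $f_0$ is split, with $d=0$.

Write $t^ah_f(t)=\sum_kH_kt^k$. Multiplying $f$ by $b-\beta$ replaces $H_k$ by
$$
(k-\beta)H_k+(N+1-k+\beta)H_{k-1}.
$$
For $\beta=0$ this is the recurrence that counts the insertions of a new maximum
by their effect on descents. Accordingly, to \emph{insert} $\beta$ means to
multiply $f$ by $b-\beta$ if $\beta$ is real, and by $(b-\beta)(b-\bar\beta)$
otherwise.

Suppose that $f$ is split, and let $-z_1,\dots,-z_d$ be the zeros of $h_f$. For
real $v$ put
$$
\Phi(v)=\frac{e^{av}h_f(-e^v)}{(1+e^v)^N},\qquad L=\frac{\Phi'}{\Phi}.
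$$
Multiplying $f$ by $b$ replaces $\Phi$ by $\Phi'$.

\begin{lemma}\label{lem:rolle}
Let $f$ be split and let $-a<r<a$.
\begin{itemize}
\item[$(i)$] Inserting $r$ gives a split polynomial.
\item[$(ii)$] Let $\beta$ be nonreal, and suppose that $-L'(v)>|\beta-r|^2$
whenever $L(v)=r$. Then inserting $\beta$ gives a split polynomial.
\end{itemize}
\end{lemma}
\begin{proof}
The zeros of $\Phi$ divide the real line into $d+1$ intervals. The function $L$
tends to $a$ at $-\infty$ and to $-a$ at $+\infty$. It tends to $-\infty$ on the
left of each zero and to $+\infty$ on the right. Thus each interval contains a
point $u_i$ with $L(u_i)=r$, where $0\le i\le d$. These are $d+1$ zeros of
$\Phi'-r\Phi$, which proves $(i)$.

For $(ii)$, the new function is $\Psi=\Phi''-2\re(\beta)\Phi'+|\beta|^2\Phi$, and
$$
\Psi/\Phi=L'+|L-\beta|^2.
$$
This quotient is negative at each $u_i$ and has positive limits at $\pm\infty$.
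Since the numbers $\Phi(u_i)$ alternate in sign, $\Psi$ has at least $d+2$ zeros.
\end{proof}

To estimate $L'$, put
$$
\tau=e^v,\qquad \varepsilon=\frac{\tau}{1+\tau},\qquad
\xi_i=\frac{\min(\tau,z_i)}{|\tau-z_i|},\qquad j=|\{i:z_i<\tau\}|,
$$
and let $g(u)=u(1-u/N)$. Then
\begin{equation}\label{eq:L}
L=a+j+\sum_{z_i<\tau}\xi_i-\sum_{z_i>\tau}\xi_i-N\varepsilon,\qquad
-L'=\sum_i\xi_i(1+\xi_i)+g(N\varepsilon).
\end{equation}
If $L=r$, then $N\varepsilon$ differs from $a+j-r$ by at most $\sum_i\xi_i$. Since
$|g'|\le1$ on $[0,N]$, it follows that
\begin{equation}\label{eq:Lbound}
-L'(v)\ge g(a+j-r)\qquad\text{whenever }L(v)=r.
\end{equation}

\begin{proposition}\label{prop:ellipse}
Let
$$
E_a=\Bigl\{p+iq:\ |p|<a,\ \ q^2+\frac{p^2}{2a+1}<\frac a2\Bigr\}.
$$
Inserting a point of $E_a$ into a split polynomial gives a split polynomial.
\end{proposition}
\begin{proof}
Real points are covered by Lemma~\ref{lem:rolle}$(i)$. Let $\beta=p+iq$ with
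$q\neq0$, and take $r=2ap/(2a+1)$. The number $a+j-r$ lies between $a-r$ and
$N-a-r$. The function $g$ is concave, $g(N-u)=g(u)$, and $N\ge2a$. Hence
\eqref{eq:Lbound} gives
$$
-L'\ge\min\{g(a-r),g(a+r)\}\ge\frac{a^2-r^2}{2a}.
$$
On the other hand, $|\beta-r|^2+r^2/(2a)=q^2+p^2/(2a+1)<a/2$. So
Lemma~\ref{lem:rolle}$(ii)$ applies.
\end{proof}

\section{The zeros of $\omega_{n,\kappa}$}\label{sec:zeros}

We compare $\omega_{n,\kappa}(x)$ with the contribution of the first two poles of
its generating function. Let $Y=\tan x\theta$ if $n$ is odd, in which case we take
$\kappa=0$, and let $Y=\cos^\kappa\theta\sec x\theta$ if $n$ is even. As a function
of $\zeta=1/z=\cot\theta$, it is meromorphic outside the segment $[-i,i]$. Put
$$
c=\frac{\pi}{2x},\qquad
P(c)=\frac2x\cos^\kappa c\,\cot^{n-1}c\,\csc^2c .
$$
Assume that $|\re c|\le\pi/4$, so that $\rho=|\cot c|\ge1$. Let $\Gamma$ be the
ellipse
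$$
\zeta=\tfrac12(w-1/w),\qquad |w|=\rho.
$$
Its vertical and horizontal semi-axes are $A=\frac12(\rho+1/\rho)$ and
$B=\frac12(\rho-1/\rho)$. For $\rho=1$ it consists of the two sides of the segment.
We allow this case only when $n\ge8$ and $\kappa\in\{0,x\}$.

\begin{lemma}\label{lem:contour}
On $\Gamma$, the distance from $x\theta$ to the odd multiples of $\pi/2$ is at least
$$
\delta=\frac{\pi\arctan(1/\rho)}{2|c|}.
$$
Moreover,
\begin{equation}\label{eq:error}
\Bigl|\frac{\omega_{n,\kappa}(x)}{P(c)}-1\Bigr|\le\frac{SJ}{8\rho^n|\cos^\kappa c|},
\qquad S=\frac{|\sin2c|}{2|c|},\quad J=\oint_\Gamma|Y||\zeta|^{n-1}|d\zeta|.
\end{equation}
\end{lemma}
\begin{proof}
Let $K=\{u:|\re u|\le\pi/4,\ |\cot u|\ge\rho\}$. The second condition reads
$$
\cos(2\re u)\ge k\cosh(2\im u),\qquad
k=\frac{\cos(2\re c)}{\cosh(2\im c)}=\frac{\rho^2-1}{\rho^2+1}.
$$
So $K$ is convex and symmetric, and $c$ lies on its boundary. Since
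$|\tan u|\le\tan|u|$ for $|u|<\pi/2$, it contains the disc of radius
$r_0=\arctan(1/\rho)$ about $0$. The seminorm with unit ball $K$ therefore
satisfies $\|u\|\le|u|/r_0$. If $\|u\|=1$ and $j$ is odd, then
$\|u-jc/2\|\ge1/2$, and so $|u-jc/2|\ge r_0/2$. With $w=\cot u$ we have
$\cot2u=\frac12(w-1/w)$. Hence $\Gamma$ is given by $\theta=2u$ with $\|u\|=1$,
and there $x\theta=\pi u/c$. This proves the first claim.

Now $\omega_{n,\kappa}(x)$ is the integral of $Y\zeta^{n-1}/(2\pi i)$ over a large
circle. Shrink the circle to $\Gamma$. The poles of $Y$ are at $\theta=jc$ with $j$
odd, and only those with $j=\pm1$ are crossed. Each contributes $P(c)/2$. When
$\rho=1$ we pass to the limit through confocal ellipses. This is allowed because
the integrand is bounded near the segment; for $\kappa=x$ see \eqref{eq:Y} below,
noting that $|x|\le2$ when $\rho=1$. Thus
$|\omega_{n,\kappa}(x)-P(c)|\le J/2\pi$. Finally,
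$|P(c)|=4\rho^n|\cos^\kappa c|/(\pi S)$.
\end{proof}

Two further estimates will be needed. First, for $|u|\le\pi/2$ we have
$|\sin u|\ge\sin|u|$, by the product formula. Also
$|\sin u|^2=\sin^2(\re u)+\sinh^2(\im u)$ increases along rays from $0$ in the
strip $|\re u|\le\pi/2$. Hence
\begin{equation}\label{eq:trig}
\delta\ge0.66\quad\Longrightarrow\quad
|\sec x\theta|\le1.64\ \text{ and }\ |\tan x\theta|\le2\ \text{ on }\Gamma .
\end{equation}
Second, for $m\ge1$,
\begin{equation}\label{eq:moment}
\oint_\Gamma|\zeta|^{m-1}|d\zeta|\le\frac{8\rho^m}{m}.
\end{equation}
Indeed, on each quarter of $\Gamma$ use $|d\zeta|\le|d\re\zeta|+|d\im\zeta|$. The
two parts are at most $A^{m-1}B$ and $\int_0^A(B+u)^{m-1}du$, and each of these is
at most $(A+B)^m/m=\rho^m/m$.

Define
\begin{align*}
\Delta&=\{|x-1|<1\}\cup\{|x+1|<1\}\cup\{|x|<1\},\\
\Delta'&=\{|x-\tfrac32|<\tfrac32\}\cup\{|x+\tfrac32|<\tfrac32\}\cup\{|x|<\tfrac\pi2\}.
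\end{align*}
Note that $\Delta\subset\Delta'$.

\begin{proposition}\label{prop:zeros}
\leavevmode
\begin{itemize}
\item[$(i)$] For $n\ge3$, the zeros of $\omega_{n,0}$ lie in $\Delta$.
\item[$(ii)$] For even $n\ge34$, the zeros of $\omega_{n,x}$ lie in $\Delta$.
\item[$(iii)$] For even $n\ge12$, the zeros of $\omega_{n,\pm1}$ lie in $\Delta'$.
\end{itemize}
\end{proposition}
\begin{proof}
The quotient $\omega_{n,\kappa}(x)/P(c)$ is analytic in $c$ on the strip
$|\re c|\le\pi/4$, including $c=0$. By the maximum principle, it has no zero in a
rectangle on whose boundary the right side of \eqref{eq:error} is less than $1$.

For $(i)$ and $(ii)$ take the rectangle $|\re c|\le\pi/4$, $|\im c|\le\pi/2$.
If $c$ lies outside it, then $x\in\Delta$. On its boundary we have
$$
\rho\le\coth\tfrac\pi2,\qquad B<0.087,\qquad \arctan(1/\rho)>0.742,\qquad
|c|<1.757,
$$
so $\delta>0.66$. There we also have $|\im x|\le1$ and $|\re x|\le2$. From
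$|\sin2c|\le\cosh(2\im c)$ we get $S<3.7$. If $|\re x|>1$, then $c$ is on a
vertical side with $|\im c|<\pi/4$, and $S<1.6$.

$(i)$ By \eqref{eq:trig} and \eqref{eq:moment}, the right side of
\eqref{eq:error} is less than $7.4/n$. This settles $n\ge8$. For $n=3,\dots,7$ the
polynomial is, up to a constant,
\begin{gather*}
x(x^2-1),\qquad x^2(5x^2-8),\qquad x(x^2-1)(2x^2-3),\\
x^2(61x^4-200x^2+184),\qquad x(x^2-1)(17x^4-53x^2+45).
\end{gather*}
The nonreal zeros are $\pm1.30\pm0.22i$ and $\pm1.26\pm0.19i$ to two decimal
places, and all the zeros lie in $\Delta$.

$(ii)$ For either sign,
\begin{equation}\label{eq:Y}
Y=(1\mp iz)^{-x}(1\mp i\tan x\theta).
\end{equation}
Choose the sign for which $\re(1\mp iz)\ge1$. Then
$1\le|1\mp iz|\le2\rho/|\zeta|$ on $\Gamma$, and the argument of $1\mp iz$ is at
most $\alpha=\arctan(|\re\zeta|/|\im\zeta|)$ in absolute value. With
$s=\max(0,-\re x)\le2$ we obtain
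$$
|Y|\le3\cdot2^se^{\alpha}\rho^2|\zeta|^{-2}.
$$
Where $|\im\zeta|\ge1/2$ we have $e^\alpha<1.2$. On the rest of $\Gamma$ we have
$|\zeta|<0.51$, and the integral of $e^\alpha|\zeta|^{n-3}$ over this part is less
than $31\cdot0.51^{n-3}<0.08/(n-2)$. By \eqref{eq:moment},
$$
J\le3\cdot2^s\cdot1.21\cdot\frac{8\rho^n}{n-2}.
$$
Next, $x\log\cos c=-\frac\pi2\int_0^1\tan(uc)\,du$. The real part of $\tan(uc)$ has
the sign of $\re x$, and its absolute value is at most $\tan(u\pi/4)$. Therefore
$|\cos^xc|\ge1/2$ if $\re x\ge0$, and $|\cos^xc|\ge1$ if $\re x\le0$. In each of
the cases $\re x\ge0$, $-1\le\re x<0$ and $\re x<-1$, we find
$2^sS/|\cos^xc|\le7.4$. So the right side of \eqref{eq:error} is at most
$27/(n-2)<1$.

$(iii)$ Take the rectangle $|\re c|\le\pi/6$, $|\im c|\le1$. If $c$ lies outside
it, then $x\in\Delta'$. On its boundary $1/(2\cosh2)\le k\le1/2$ and $|c|<1.129$.
Hence $\arctan(1/\rho)\ge\pi/6$, so that $\delta>0.66$, and
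$$
A/\rho=\frac1{1+k}<0.883,\qquad S\le\frac{\sinh2|c|}{2|c|}<2.1,\qquad
|\cos c|^{\pm1}<1.55.
$$
Put $\tilde\zeta=\frac12(w+1/w)$. On $\Gamma$ we have $\cos\theta=\zeta/\tilde\zeta$
and $|d\zeta|=|\tilde\zeta|\,d\arg w$, and both $|\zeta|$ and $|\tilde\zeta|$ are
at most $A$. Thus $J\le1.64\cdot2\pi A^n$ for both values of $\kappa$. The right
side of \eqref{eq:error} is then at most $4.2\cdot0.883^n$, which is less than $1$
for $n\ge12$.
\end{proof}

\section{Statistics $\ipk$ and $\ilpk$}\label{sec:peaks}

For the peak statistics, all the zeros fall inside the ellipse after a change of
scale.

\begin{theorem}\label{thm:peaks}
Conjecture~\ref{conj} holds for $\ipk$ and every $n$. It holds for $\ilpk$ if $n$
is odd or $n\ge12$.
\end{theorem}
\begin{proof}
For $\ipk$, let $a=1$ and $f(b)=\omega_{n,0}(2b)$. A point $p+iq$ of $\Delta$
satisfies $|p|<2$ and $q^2+p^2/3<3/2$, so $\frac12\Delta\subset E_1$.

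For $\ilpk$, let $a=3/2$ and $f(b)=\omega_{n,\pm1}(2b)$. A point $p+iq$ of
$\Delta'$ satisfies $|p|<3$ and $q^2+p^2/4<3$, so $\frac12\Delta'\subset E_{3/2}$.

In both cases $f$ is a multiple of $f_0$. By Proposition~\ref{prop:zeros} it
arises, up to a constant, from $f_0$ by inserting points of $E_a$. So $f$ is split
by Proposition~\ref{prop:ellipse}. By \eqref{eq:order} and \eqref{eq:three}, the
polynomial $t\,h_f(t)$ equals
$$
\tfrac12(1+t)^{n+1}\sum_{\pi}y^{\ipk(\pi)+1}
\qquad\text{or}\qquad
(1+t)^n\sum_{\pi}y^{\ilpk(\pi)},
$$
respectively. A nonreal zero $y$ of either sum would give a nonreal solution $t$
of $4t/(1+t)^2=y$, and hence a nonreal zero of $h_f$.
\end{proof}

\section{Statistic $\ides$}\label{sec:des}

In this section $a=2$, $f_0=b(b^2-1)$, and $f=\omega_{n,x}=f_0f_1$. By
\eqref{eq:order} and \eqref{eq:three},
$$
\sum_{\pi\in\Alt_n^+}t^{\ides(\pi)}=t\,h_f(t),
$$
and the sum over $\Alt_n^-$ arises in the same way from $(-1)^nf(-b)$. It is
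therefore enough to prove that $f$ is split. We assume that $n$ is odd or
$n\ge34$, so that the zeros of $f_1$ lie in $\Delta$.

Call a zero of $f_1$ \emph{tame} if it lies in $E_2$, and \emph{wild} otherwise.
Real zeros are tame, and so are zeros in the unit disc. A wild zero $p+iq$ is thus
nonreal, lies in one of the discs $|\beta\mp1|<1$, and satisfies
\begin{equation}\label{eq:wild}
1\le q^2+\tfrac15p^2<2|p|-\tfrac45p^2,
\qquad\text{so}\qquad
\frac{5-\sqrt5}4<|p|<\frac{5+\sqrt5}4 .
\end{equation}
We call it a \emph{right} or \emph{left} wild zero according to the sign of $p$.

\begin{example}
For $n=7$, the zeros $\pm1.26\pm0.19i$ of $f_1$ are tame. Inserting them shows that
$$
\sum_{\pi\in\Alt_7^+}t^{\ides(\pi)}=2t+56t^2+156t^3+56t^4+2t^5
$$
is real-rooted.
\end{example}

A wild zero can be inserted once earlier insertions have prepared the polynomial.
For a split polynomial $F$, with $N=\deg F+1$, put $R^\pm(F)=F(\pm3)/F(\pm2)$.
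Note that $R^\pm(f_0)=4$. We call $F$ \emph{right-ready} if $N\ge5$ and
$R^+(F)\ge2N-2$, and \emph{left-ready} if the same holds with $R^-$.

\begin{lemma}\label{lem:ready}
If $F$ is right-ready and $|\beta-1|<1$, then inserting $\beta$ gives a split
polynomial. The same holds if $F$ is left-ready and $|\beta+1|<1$.
\end{lemma}
\begin{proof}
The second statement is the first one for $F(-b)$. By Lemma~\ref{lem:rolle}, it
suffices to show that $-L'\ge1$ wherever $L=1$.

If $j\ge1$, then $2\le j+1\le N-3$, and \eqref{eq:Lbound} gives
$-L'\ge\min\{g(2),g(3)\}\ge6/5$.

If $j=0$, then \eqref{eq:L} gives $\sum_i\xi_i+N\varepsilon=1$, and hence
$$
-L'=1+\sum_i\xi_i^2-N\varepsilon^2 .
$$
Here $\xi_i>\tau/z_i>\varepsilon/z_i$. Comparing the coefficients of $t$ in the
definition of $h_F$ shows that $\sum_i1/z_i=R^+(F)-N\ge N-2$. By the
Cauchy--Schwarz inequality,
$\sum_i\xi_i^2>\varepsilon^2(N-2)^2/(N-4)>N\varepsilon^2$.
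\end{proof}

Each new zero $\beta$ multiplies $R^\pm$ by $|3\mp\beta|/|2\mp\beta|$.

\begin{lemma}\label{lem:growth}
For $\beta\in\Delta$,
$$
\frac{|3\mp\beta|}{|2\mp\beta|}\ge\frac54
\qquad\text{and}\qquad
\frac{|9-\beta^2|}{|4-\beta^2|}\ge\frac{15}8 .
$$
In particular, an insertion from $\Delta$ that keeps a polynomial split also
preserves right-readiness and left-readiness.
\end{lemma}
\begin{proof}
The set where $|3-\beta|\ge\frac54|2-\beta|$ is the disc with diameter
$[-2,\frac{22}9]$. It contains $\Delta$, and $\Delta=-\Delta$. The set where
$|3-\beta|\ge\frac32|2-\beta|$ is the disc with diameter $[0,\frac{12}5]$. This
gives the second inequality on the discs $|\beta\mp1|<1$. For $|\beta|<1$ we even
have $|9-\beta^2|\ge2|4-\beta^2|$. The last claim holds because
$\frac54(2N-2)\ge2N$ for $N\ge5$.
\end{proof}

It remains to get started. The next two lemmas supply the first insertions.

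\begin{lemma}\label{lem:real}
If $n\not\equiv3\pmod4$, then $f_1$ has a real zero $\beta_0$ with
$1<|\beta_0|<2$.
\end{lemma}
\begin{proof}
We have $f_1(\pm1)=f'(\pm1)/2$ and $f_1(\pm2)=\pm f(\pm2)/6$.

Let $n\equiv1\pmod 4$. Then $f(2)=[z^n]\,2z/(1-z^2)=2$, while
$$
f'(1)=[z^n](1+z^2)\arctan z=\frac1n-\frac1{n-2}<0.
$$

For even $n$ we have $f(2)=[z^n](1-z^2)^{-1}=1$ and
$f(-2)=[z^n](1+z^2)^2/(1-z^2)=4$. Also
$\partial Y/\partial x=Y\cdot(\log\cos\theta+\theta\tan x\theta)$. If
$n\equiv0\pmod4$, this gives
$$
f'(1)=\frac1n-\frac1{n-1}<0.
$$
If $n\equiv2\pmod4$, it gives
$$
f'(-1)=\frac1{n-3}+\frac1{n-2}-\frac1{n-1}-\frac1n>0.
$$
In each case $f_1$ changes sign on $(1,2)$ or on $(-2,-1)$.
\end{proof}

\begin{lemma}\label{lem:tame}
If $n\equiv3\pmod4$ and $n\ge7$, then $f_1$ has at least four tame zeros.
\end{lemma}
\begin{proof}
The polynomial $f_1$ is even, so its wild zeros come in quadruples
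$\pm\beta,\pm\bar\beta$. Its degree $n-3$ is divisible by $4$. It is thus enough to
find one tame zero.

We have $|f_1(0)|=1/n$ and $f_1(2)=1/3$. By \eqref{eq:lead},
$\ell_n\ge2(2/\pi)^{n+1}$. Taking one zero from each pair $\pm\beta$, we get
$$
\prod|\beta|^2|4-\beta^2|=\frac1{3n\ell_n^2}
\le\frac{(\pi/2)^8}{12n}\Bigl(\frac\pi2\Bigr)^{2(n-3)}<6.1^{(n-3)/2}.
$$
Suppose that $\beta=p+iq$ is wild, and put $u=\frac45p^2$. By \eqref{eq:wild},
$|\beta|^2\ge1+u$ and $u^2-3u+1<0$. Moreover,
$$
|4-\beta^2|^2=(4+|\beta|^2)^2-16p^2\ge(5+u)^2-20u=(5-u)^2.
$$
Hence $|\beta|^2|4-\beta^2|\ge(1+u)(5-u)>6+u>6.3$. So not all the $(n-3)/2$
factors come from wild zeros.
\end{proof}

\begin{theorem}\label{thm:des}
Conjecture~\ref{conj} holds for $\ides$ if $n$ is odd or $n\ge34$. Moreover, the
zeros are simple.
\end{theorem}
\begin{proof}
We insert the zeros of $f_1$ into $f_0$ so that the polynomial stays split. Tame
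zeros may be inserted at any time, by Proposition~\ref{prop:ellipse}. Once the
polynomial is ready on one side, it stays so by Lemma~\ref{lem:growth}, and the
wild zeros on that side may be inserted by Lemma~\ref{lem:ready}. For $n=3$ there
is nothing to insert. There are three other cases.

\begin{itemize}
\item Let $n\equiv1\pmod4$. Since $f_1$ is even, both $\beta_0$ and $-\beta_0$
from Lemma~\ref{lem:real} are zeros. After inserting them, $N=6$ and
$R^\pm=4(9-\beta_0^2)/(4-\beta_0^2)>10$. The polynomial is ready on both sides.

\item Let $n\equiv3\pmod4$. Insert all $m\ge4$ tame zeros of
Lemma~\ref{lem:tame}. They come in pairs $\pm\beta$. By Lemma~\ref{lem:growth},
$$
R^\pm\ge4(15/8)^{m/2}\ge2m+6=2N-2.
$$
Again the polynomial is ready on both sides.

\item Let $n\ge34$ be even. Replacing $f(b)$ by $f(-b)$ if necessary, assume that
$1<\beta_0<2$. After inserting $\beta_0$, we have $N=5$ and $R^+>8$, so the
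polynomial is right-ready. Now insert every zero except the left wild ones. Let
$m$ be the number of zeros inserted so far. The number of left wild zeros is
$n-3-m$, and it is even.

The coefficient of $x^{n-1}$ in $\omega_{n,x}$ is $-\ell_{n-2}/2$. By
\eqref{eq:lead}, the sum of the zeros of $f_1$ therefore has absolute value
$\ell_{n-2}/(2\ell_n)<2$. All zeros have real part less than $2$, and left wild
zeros have real part less than $-0.69$. Hence
$$
0.69\,(n-3-m)<2m+2.
$$
If $m\le7$, this gives $n-3-m\le22$ and $n\le32$, a contradiction. So $m\ge8$, and
$$
R^-\ge4(5/4)^m\ge2m+6=2N-2.
$$
The polynomial is left-ready, and the remaining zeros may be inserted.\qedhere
\end{itemize}
\end{proof}

\section{Final remarks}\label{sec:final}

Theorems~\ref{thm:peaks} and~\ref{thm:des}, together with the computer
verification in~\cite{GZ} for even $n\le32$, establish Conjecture~\ref{conj}. By
Newton's inequalities, all these distributions are log-concave and unimodal. It
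would be desirable to remove the finite verification. For $\ides$, the bound
$n\ge34$ is forced by the crude count of left wild zeros in the last case of
Theorem~\ref{thm:des}.

The insertions of Section~\ref{sec:ins} have no combinatorial meaning for us when
$\beta$ is not an integer. Is there a recurrence on alternating permutations
themselves that proves the conjecture by interlacing?

Proposition~\ref{prop:ellipse} applies to any order polynomial or Ehrhart
polynomial with the required integer zeros whose other zeros can be located. A
natural next case is the distribution of $\ides$ over permutations whose descent
set is periodic with a period larger than two.

\begin{thebibliography}{99}

\bibitem{Bra} P. Br\"and\'en, Counterexamples to the Neggers--Stanley conjecture,
\emph{Electron. Res. Announc. Amer. Math. Soc.} 10 (2004), 155--158.

\bibitem{Bre} F. Brenti, Unimodal, log-concave and P\'olya frequency sequences in
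combinatorics, \emph{Mem. Amer. Math. Soc.} 81 (1989), no.~413.

\bibitem{Ca} L. Carlitz, Enumeration of up-down sequences, \emph{Discrete Math.} 4
(1973), 273--286.

\bibitem{Ce} G. Cerbai, Modified ascent sequences and Bell numbers, arXiv
preprint, 2023.

\bibitem{GZ} I. M. Gessel and Y. Zhuang, Two-sided permutation statistics via
symmetric functions, \emph{Forum Math. Sigma} 12 (2024); arXiv:2306.15785.

\bibitem{Pin} Gamma-positivity of inverse descent polynomials with a fixed
pinnacle set, arXiv:2612.13204, 2026.

\bibitem{Pe} T. K. Petersen, Enriched $P$-partitions and peak algebras,
\emph{Adv. Math.} 209 (2007), 561--610.

\bibitem{PZ} T. K. Petersen and Y. Zhuang, Zig-zag Eulerian polynomials,
\emph{European J. Combin.} 124 (2025).

\bibitem{SW} W. Shi and L. Wang, Balanced simplicial complexes for the
$\gamma$-vectors of zig-zag Eulerian polynomials, arXiv:2611.24720, 2026.

\bibitem{EC} R. P. Stanley, \emph{Enumerative Combinatorics}, vol.~1, 2nd ed.,
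Cambridge University Press, 2012, Section~3.15.

\bibitem{St3} R. P. Stanley, Alternating permutations and symmetric functions,
\emph{J. Combin. Theory Ser. A} 114 (2007), 436--460.

\bibitem{St1} J. R. Stembridge, Enriched $P$-partitions, \emph{Trans. Amer. Math.
Soc.} 349 (1997), 763--788.

\bibitem{St2} J. R. Stembridge, Counterexamples to the poset conjectures of
Neggers, Stanley, and Stembridge, \emph{Trans. Amer. Math. Soc.} 359 (2007),
1115--1128.

\bibitem{To} Torres, Real-rootedness and log-concavity of zigzag Eulerian
polynomials, arXiv:2611.22110, 2026.

\bibitem{Wa} D. G. Wagner, Total positivity of Hadamard products, \emph{J. Math.
Anal. Appl.} 163 (1992), 459--483.

\end{thebibliography}

\end{document}
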